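\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm,amstext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Virtual retracts in extensions of centralizers of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A subgroup is called a \emph{virtual retract} if it is a retract of some subgroup of finite index. All finitely generated subgroups are virtual retracts in free groups (M.~Hall), in surface groups (Scott) and, by a theorem of Wilton \cite{Wilton}, in limit groups. Limit groups are the finitely generated subgroups of iterated extensions of centralizers of free groups. Kochloukova and Zalesskii \cite{KZ} carried out this construction in the category of pro-$p$ groups and obtained a class $\mathcal L$, whose definition is recalled in Subsection \ref{classL}. In \cite[Section 9]{KZ} they listed properties of limit groups that were open for $\mathcal L$. The first and the third were established by Snopce and Zalesskii \cite{SnZ}. The second is the pro-$p$ version of Wilton's theorem.

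Virtual retractions onto all finitely generated subgroups were known to exist in free pro-$p$ groups, by Lubotzky \cite{Lub}. Shusterman and Zalesskii \cite{ShZ} proved the same for non-soluble Demushkin groups and showed that the property passes to free pro-$p$ products. As far as we know, the question for $\mathcal L$ was open already for a single extension of centralizers $F \amalg_C (C \times \Z)$ of a free pro-$p$ group $F$. We answer it for the whole class and for every prime.

\medskip
{\bf Theorem A} {\it Let $G \in \mathcal L$ and let $H$ be a finitely generated subgroup of $G$. Then $H$ is a retract of an open subgroup of $G$.}

\medskip
Wilton's proof completes a compact core to a finite cover. This cannot be imitated here: a finitely generated pro-$p$ subgroup need not act cofinitely on any subtree, and a finite cover need not come from a $p$-group.

Our starting point is instead the method of Kochloukova and Zalesskii in \cite{KZ2}. They applied the Mayer--Vietoris sequence of a pro-$p$ tree along a chain of open subgroups and inducted on the number of extensions of centralizers. For non-abelian $G \in \mathcal L$ and a chain with trivial intersection, they found that $H_1$ grows linearly in the index and $H_2$ sublinearly. Thus small open subgroups have far more generators than relations. A retraction $U \to H$ is a solution in $H$ of the relations of $U$, and we use the surplus of generators to find one. For this we run the induction of \cite{KZ2} for relative homology, and arrange that $H_2$ stays bounded.

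For a pro-$p$ group $V$ acting on a profinite space $X$, let $\Delta(X)$ be the kernel of the augmentation $\Z[[X]] \to \Z$. The group $H_2(V,X) = H_1(V, \Delta(X)/p\Delta(X))$ is the second homology of $V$ relative to the point stabilizers; see \cite{Wilkes}. The letter $q$ always denotes a power of $p$.

\medskip
{\bf Theorem B} {\it Let a finitely generated pro-$p$ group $V$ act on a profinite space $X$ with finitely many orbits, so that $\Delta(X)$ is finitely presented and of projective dimension at most one over $\Z[[V]]$. Let $\theta : V \to \Z^3$ be an epimorphism that is trivial on all point stabilizers, and put $V_q = \theta^{-1}(q\Z^3)$. If $\dim H_2(V_q,X)$ is bounded, then every homomorphism from a point stabilizer to a finitely generated pro-$p$ group extends to $V_q$ for all large $q$.}

\medskip
Theorem A has the following consequences. Part (i) was proved for non-soluble Demushkin groups in \cite{ShZ}. For non-abelian $G$ it strengthens the result of \cite{KZ2} that a finitely generated subgroup containing a non-trivial normal subgroup is open.

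\medskip
{\bf Corollary C} {\it Let $H$ be a finitely generated subgroup of $G \in \mathcal L$.
\begin{itemize}
\item[(i)] If $[G:H] = \infty$, then some non-trivial normal subgroup of $G$ meets $H$ trivially.
\item[(ii)] There is an open subgroup $U \geq H$ such that $H \cap H^u$ is abelian for every $u \in U \setminus H$.
\end{itemize}}

Several other ingredients have precedents. Solving relations by successive approximation, controlled by the cup product, goes back to the classification of Demushkin groups \cite{Labute} and was applied to retractions in \cite{ShZ}. Carrying a family of cyclic subgroups through the induction is Wilton's idea. Virtually free quotients and the subgraph of non-trivial stabilizers are used as in \cite{SnZ} and \cite{CZ}. Lemma \ref{EE} is a case of the principal ideal theorem of Eisenbud and Evans \cite{EE}.

\section{Preliminaries}

Subgroups are closed, maps are continuous, modules are profinite and tensor products are completed. Powers of group elements have exponents in $\Z$. We write $d(V)$ for the minimal number of generators of $V$, $\Phi(V)$ for its Frattini subgroup, and $[g,w] = gwg^{-1}w^{-1}$.

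\subsection{The class $\mathcal L$} \label{classL}

Let $\mathcal G_0$ consist of the free pro-$p$ groups of finite rank. Let $\mathcal G_n$ consist of the groups $G' \amalg_C A$, where $G' \in \mathcal G_{n-1}$, the subgroup $C \simeq \Z$ is its own centralizer in $G'$, and $A = C \times \Z^k$ with $k \geq 1$. The class $\mathcal L$ is formed by the finitely generated subgroups of all these groups.

By \cite[Lemma 3.1, Thm.~5.1, Cor.~5.5]{KZ}, every $G \in \mathcal L$ is torsion-free and its soluble subgroups are abelian. Moreover, for $g \neq 1$ the normalizer of $\langle g \rangle$ equals its centralizer and is abelian of finite rank. In particular, commuting non-trivial elements have the same centralizer.

\begin{lemma} \label{classes}
Let $H$ be a virtual retract of $G \in \mathcal L$. The elements of a given conjugacy class of $G$ that have a non-trivial power in $H$ form finitely many $H$-conjugacy classes.
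\end{lemma}

\begin{proof}
Let $r : V \to H$ be a retraction with $V$ open. The given class splits into finitely many $V$-classes. Suppose that $\tau^q$ and $v\tau^q v^{-1}$ lie in $H$, where $\tau \neq 1$ and $v \in V$. Applying $r$, we see that $r(v)^{-1}v$ centralizes $\tau^q$, hence $\tau$. So $v \tau v^{-1} = r(v) \tau r(v)^{-1}$.
\end{proof}

\subsection{Actions on pro-$p$ trees} \label{trees}

Our profinite graphs have closed edge sets. We use the following facts from \cite{RZ} and \cite{Ribes}. Connected subgraphs of a pro-$p$ tree $T$, and non-empty fixed point sets, are subtrees. An element $g$ of a pro-$p$ group acting on $T$ is either \emph{elliptic}, and then fixes a vertex in every $g$-invariant subtree, or \emph{hyperbolic}, and then $\langle g \rangle \simeq \Z$ acts freely. A hyperbolic $g$ has a unique minimal invariant subtree $T_g$. By uniqueness, $T_g$ lies in every subtree invariant under a non-trivial power of $g$. If $T/G$ is finite, then $G$ is the fundamental group of the quotient graph of groups \cite[Prop.~4.4]{ZM}.

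\begin{theorem}[{\cite[Prop.~3.3]{SnZ}}] \label{SZ}
Let a finitely generated pro-$p$ group act on a pro-$p$ tree with procyclic edge stabilizers. Then its maximal vertex stabilizers are finitely generated and form finitely many conjugacy classes.
\end{theorem}

By compactness, every vertex stabilizer lies in a maximal one.

\begin{lemma} \label{axis}
Let a pro-$p$ group $G$ act on a pro-$p$ tree and let $H \leq G$. Let $\Omega$ be a finite union of $H$-orbits of edges, with $H_e$ open in $G_e$ for $e \in \Omega$. Let $\Sigma$ be a compact set of hyperbolic elements, contained in finitely many conjugacy classes, none of which has a non-trivial power in $H$. Then there is an open $U \geq H$ such that no non-trivial power of an element of $\Sigma$ preserves a subtree with all its edges in $U\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ consists of conjugates of one element $\sigma$. Fix an edge $e$ of $T_\sigma$. Let $K_U$ be the compact set of all $g$ with $g\sigma g^{-1} \in \Sigma$ and $g \langle \sigma \rangle e \subseteq U\Omega$. It suffices to show that some $K_U$ is empty.

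If not, some $g$ lies in every $K_U$. Put $\tau = g \sigma g^{-1}$ and $f = ge$; then $\langle \tau \rangle f \subseteq \Omega$. Since $Hf$ is open in $\Omega$, an open subgroup of $\langle \tau \rangle$ lies in $HG_f$. This is a finite union of cosets of $H$, so a non-trivial power of $\tau$ lies in $H$, a contradiction.
\end{proof}

\subsection{Augmentation modules}

Let a pro-$p$ group $V$ act on a non-empty profinite space $X$. Write $\widetilde V$ for the subgroup generated by the stabilizers $V_x$, and put $\Delta = \Delta(X)$, $\oD = \Delta/p\Delta$. The long exact homology sequence gives exact sequences
\begin{equation} \label{seq}
\begin{gathered}
0 \to (V/\widetilde V)^{ab} \to H_0(V,\Delta) \to \Delta(X/V) \to 0, \\
0 \to V/\Phi(V)\widetilde V \to H_0(V,\oD) \to \oD(X/V) \to 0,
\end{gathered}
\end{equation}
in which $v$ is sent to the class of $(v-1)x$, for any $x \in X$. A $V$-map $f$ from $\Delta$ to a trivial module defines a homomorphism $\chi_f(v) = f((v-1)x)$ that is trivial on $\widetilde V$. Every homomorphism from $V/\widetilde V$ to an abelian pro-$p$ group arises in this way, since the first sequence splits.

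\begin{lemma} \label{pres}
Let $x_0, \ldots, x_m \in X$ lie in distinct orbits and let $h_1, \ldots, h_s \in V$. Let $J$ and $N$ be the image and the kernel of the natural map
$$\Gamma_0 = V_{x_0} \amalg \cdots \amalg V_{x_m} \amalg F(h_1, \ldots, h_s) \to V.$$
Then $N^{ab}$ is the kernel of the map $\Z[[J]]^{m+s} \to \Delta$ that sends the basis to the elements
\begin{equation} \label{gens}
x_i - x_0 \quad (1 \leq i \leq m), \qquad (h_j-1)x_0 \quad (1 \leq j \leq s).
\end{equation}
If the $h_j$ are linearly independent in $V/\Phi(V)\widetilde V$, then the elements \eqref{gens} are linearly independent in $H_0(V,\oD)$.
\end{lemma}

\begin{proof}
The space $X_0 = \bigsqcup_i \Gamma_0/V_{x_i}$ is the vertex set of a standard pro-$p$ tree of $\Gamma_0$. Its edges form $m+s$ free orbits, represented by edges from $x_0$ to $x_i$ and from $x_0$ to $h_jx_0$. So $\Delta(X_0)$ is free on the elements \eqref{gens}. The group $N$ acts freely on $X_0$, and $X_0/N = \bigsqcup_i Jx_i \subseteq X$. Both claims follow from \eqref{seq}, applied to $N$ and to $V$ respectively.
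\end{proof}

\begin{cor} \label{freeprod}
If $V$ is finitely generated and $\Delta(X)$ is a free $\Z[[V]]$-module, then $V$ is the free pro-$p$ product of finitely many point stabilizers and a free pro-$p$ group.
\end{cor}

\begin{proof}
Choose the $x_i$ so that their stabilizers span the image of $\widetilde V$ in $V/\Phi(V)$, and let the $h_j$ give a basis of $V/\Phi(V)\widetilde V$. Then $J = V$ and the elements \eqref{gens} are part of a basis of $\Delta$. Hence $N = 1$.
\end{proof}

\subsection{Power series rings}

For $Q \simeq \Z^n$, the ring $\Lambda = \F[[Q]]$ is a power series ring in $n$ variables. We denote its maximal ideal by $\m$. For a prime ideal $\p$ put $Q_\p = \{ z \in Q \mid z - 1 \in \p \}$. Since $z^p - 1 = (z-1)^p$, this is a direct factor of $Q$. Its rank is at most the height of $\p$.

\begin{lemma} \label{EE}
Let $M \neq 0$ be a finitely generated $\Lambda$-module of Krull dimension $d$ and let $v \in \m M$. Then $M/\Lambda v$ has Krull dimension at least $d-1$.
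\end{lemma}

\begin{proof}
Let $\p$ be a prime in the support of $M$ such that $B = \Lambda/\p$ has dimension $d$. Passing to a quotient, we may assume that $M$ is a non-zero ideal of $B$. If $v = 0$ there is nothing to prove.

The normalization $B'$ of $B$ is local and finite over $B$. We cannot have $MB' = vB'$, since this would give $v \in \m vB'$. As $B'$ is normal, the ideals $MB'$ and $vB'$ differ at some prime of height one. Its intersection with $B$ has dimension $d-1$ and lies in the support of $M/Bv$.
\end{proof}

\section{Tame actions}

Let $V$ be a finitely generated pro-$p$ group and $R = \Z[[V]]$. We call an $R$-module $\Delta$ \emph{short} if it has a resolution
\begin{equation} \label{res}
0 \to R^b \to R^a \to \Delta \to 0
\end{equation}
with $a,b$ finite. We always take \eqref{res} minimal. For a homomorphism $\theta : V \to Q \simeq \Z^n$ and $\Lambda = \F[[Q]]$, put
$$D(\Delta,\theta) = \Ext^1_R(\Delta,\Lambda) = \operatorname{coker}(\Lambda^a \to \Lambda^b).$$
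Let $\delta(\Delta,\theta)$ be the height of the annihilator of this $\Lambda$-module. It is $\infty$ exactly when $b = 0$.

\begin{lemma} \label{delta}
Let $\Delta$ be short.

a) If $\ker \theta \leq \ker \theta'$, then $\delta(\Delta,\theta) \geq \delta(\Delta,\theta')$. Restriction to an open subgroup does not decrease $\delta(\Delta,\theta)$.

b) Let $\delta(\Delta,\theta) \geq n+k$ and $g_1, \ldots, g_k \in V$. Then there is $\theta' : V \to \Z^n$, trivial on $\ker\theta$ and on the $g_i$, such that $D(\Delta,\theta')$ is finite. If $b > 0$, we can take $\theta'$ surjective.

c) If $\delta(\Delta,\theta) \geq 1$, then $\Delta$ is free over $\Z[[\ker\theta]]$.

d) Let $d_1, \ldots, d_s \in \Delta$ be linearly independent in $H_0(V,\Delta/p\Delta)$ and let $\delta(\Delta,\theta) > s$. Then $\sum R d_i$ is free on the $d_i$, the quotient $\Delta' = \Delta/\sum Rd_i$ is short, and $\delta(\Delta',\theta) \geq \delta(\Delta,\theta) - s$.
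\end{lemma}

\begin{proof}
Everything is clear if $b = 0$, so let $b>0$. Since $\F[[Q]]$ is faithfully flat over $\F[[\theta(V)]]$, replacing $Q$ by $\theta(V)$ does not change $\delta$. So we may assume that the given homomorphisms are surjective.

a) Passing from $\theta$ to $\theta'$ factors out $k$ of the variables of $\Lambda$, for some $k$. This lowers the dimension of $\Lambda$ by $k$ and that of $D$ by at most $k$. For $V'$ open we have $\Ext^1_{V'}(\Delta,\Lambda) = \Ext^1_V(\Delta, \Lambda \otimes \F[V/V'])$. The module $\Lambda \otimes \F[V/V']$ has a finite filtration with factors $\Lambda$, so the support does not grow.

b) Suppose that $D$ has positive dimension. Then the groups $Q_\p$, for $\p$ a minimal prime of $D$, are finitely many proper direct factors of $Q$. Choose a basis element $z$ of $Q$ outside all of them. Factoring out $z$ lowers the dimensions of $D$ and $\Lambda$ by one. Repeating this, we reach a quotient of $Q$ of rank at least $n+k$ for which $D$ is finite. It remains to factor out a direct factor of corank $n$ containing the images of the $g_i$.

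c) Put $K = \ker\theta$. As $D$ is torsion, the map $\Lambda^b \to \Lambda^a$ induced by \eqref{res} is injective. This map is the reduction of $R^b \to R^a$ modulo the maximal ideal of $\Z[[K]]$. Hence $R^b \to R^a$ is a split injection of free $\Z[[K]]$-modules.

d) We may assume that the $d_i$ are the images of the first $s$ basis vectors of $R^a$. Then $\Delta'$ is the cokernel of a map $R^b \to R^{a-s}$. Let $D' = \operatorname{coker}(\Lambda^{a-s} \to \Lambda^b)$. By minimality of \eqref{res}, $D(\Delta,\theta)$ is the quotient of $D'$ by $s$ elements of $\m D'$. By Lemma \ref{EE}, the annihilator of $D'$ has height at least $\delta(\Delta,\theta) - s \geq 1$. The argument of c) now shows that $R^b \to R^{a-s}$ is injective, and all the claims follow.
\end{proof}

A $V$-space $X$ is \emph{short} if it has finitely many orbits and $\Delta(X)$ is short. We then write $D(X,\theta)$ and $\delta(X,\theta)$. Let $\theta_V$ be the projection onto the largest torsion-free abelian quotient of $V/\widetilde V$, and put
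$$\delta(V,X) = \delta(X,\theta_V).$$
By Lemma \ref{delta}~a), we have $\delta(V',X) \geq \delta(V,X)$ for $V'$ open in $V$. We say that a short $V$-space $X$ is \emph{tame over} a subgroup $H$ if for every $n$ there is an open $V' \geq H$ with $\delta(V',X) \geq n$.

\begin{lemma} \label{malnormal}
Let $V$ be torsion-free, let $X$ be short, and let $\delta(V',X) \geq 1$ for some open $V'$. Then an element $g \neq 1$ of $V$ fixes at most one point of $X$. If it fixes one, so does its centralizer.
\end{lemma}

\begin{proof}
Suppose $g$ fixes $x$ and $x'$. Some $g^q$ lies in $\ker\theta_{V'}$. By Lemma \ref{delta}~c), $\Delta(X)$ is free over $\Z[[\langle g^q \rangle]]$. Hence $(g^q-1)(x-x') = 0$ forces $x = x'$.
\end{proof}

\section{Proof of Theorem B} \label{secB}

In this section $X$ is a short $V$-space, so that $b = \dim H_1(V,\oD)$. For $\omega \in H_1(V,\oD)$ consider the cup product form
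$$B_\omega(f,g) = \chi_g(f_*\omega), \qquad f,g \in \Hom_V(\Delta,\F),$$
where $f_*\omega \in H_1(V,\F)$. Let $\partial : H_1(V,\oD) \to H_0(V,\oD \otimes \oD)$ be the connecting map obtained by tensoring $\oD$ with $0 \to \oD \to \F[[X]] \to \F \to 0$. By naturality, $B_\omega(f,g)$ equals $(f \otimes g)(\partial\omega)$ up to a fixed sign. Let $\rk(V,X)$ be the least rank of $B_\omega$ for $\omega \neq 0$, or $\infty$ if $b=0$.

We first show that if the number of relations stays bounded in a tower, then every relation involves more and more generators.

\begin{theorem} \label{tower}
Let $\theta : V \to Q \simeq \Z^3$ be an epimorphism such that $D = D(X,\theta)$ is finite and every $\theta(V_x)$ has rank at most $2$. Put $V_q = \theta^{-1}(Q^q)$. Then $\dim H_1(V_q,\oD) \leq \dim_{\F} D$ for all $q$, and $\rk(V_q,X)$ tends to infinity with $q$.
\end{theorem}

\begin{proof}
By Shapiro's lemma,
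\begin{equation} \label{bounded}
\dim H_1(V_q,\oD) = \dim \Ext^1_{V_q}(\Delta,\F) = \dim_{\F} \big( D \otimes_\Lambda \F[Q/Q^q] \big).
\end{equation}
This gives the first claim. Since $H_2(V,\oD \otimes M) = 0$ for every module $M$ over $\F[[V]]$, the transfer $H_1(V,\oD) \to H_1(V_q,\oD)$ is injective. The same holds further down the tower. So after replacing $V$ by some $V_q$ we may assume that all these transfers are isomorphisms. It then suffices to fix $0 \neq \omega \in H_1(V,\oD)$ and show that the rank of $B_{\operatorname{tr} \omega}$ tends to infinity.

For a finitely generated $\Lambda$-module $M$, the groups $H_*(V,\oD \otimes M)$ are the homology of a complex $M^b \to M^a$. As $D$ is finite, this map is split injective at every non-maximal prime. Thus $H_1(V,\oD \otimes M)$ is a finite submodule of $M^b$. If $M$ has positive depth, then
\begin{equation} \label{depth}
H_1(V,\oD \otimes M) = 0, \qquad \operatorname{depth} H_0(V,\oD \otimes M) \geq \operatorname{depth} M - 1.
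\end{equation}
Put $K = \ker\theta$ and $P = H_0(K,\oD) = \operatorname{coker}(\Lambda^b \to \Lambda^a)$. Then $P$ has depth at least $2$ and is free at every non-maximal prime. The module $H_0(V,\oD \otimes P)$ is $P^\iota \otimes_\Lambda P$, where $\iota$ denotes the twist by inversion in $Q$. It is free at every non-maximal prime and has positive depth by \eqref{depth}. Hence it is torsion-free.

We claim that the image $\xi$ of $\partial\omega$ in this module is non-zero. Let $0 \to P \to M' \to \F \to 0$ be the pushout of the augmentation sequence along $\oD \to P$. If $\xi = 0$, then $\omega$ comes from $H_1(V,\oD \otimes M')$. But $M' \to \F$ factors through $\F[[X/K]]$. This is a finite sum of modules $\F[[Q/\theta(V_x)]]$, which have positive depth because the groups $Q/\theta(V_x)$ are infinite. By \eqref{depth} we get $\omega = 0$, a contradiction.

Since $\xi$ is not a torsion element, there are $V$-maps $f,g : \Delta \to \Lambda$ such that
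$$\mu = (f \otimes g)(\partial\omega) \in H_0(Q,\Lambda \otimes \Lambda) = \Lambda$$
is non-zero. Here $s \otimes t$ is identified with $s^{-1}t$ for $s,t \in Q$. For $s \in Q/Q^q$, let $f_s, g_s \in \Hom_{V_q}(\Delta,\F)$ be the coefficients of $s$ in the reductions of $f,g$ to $\F[Q/Q^q]$.

The transfer commutes with $\partial$, and on $H_0$ it is the sum over $Q/Q^q$. Therefore $\pm B_{\operatorname{tr}\omega}(f_s,g_t)$ is the coefficient of $s^{-1}t$ in the reduction of $\mu$. So the rank of $B_{\operatorname{tr}\omega}$ is at least $\dim \mu\F[Q/Q^q]$. This tends to infinity, because $\mu\Lambda$ is infinite.
\end{proof}

Next we read the forms $B_\omega$ from a presentation. Let $x_0, \ldots, x_m$ represent all the orbits, and let $Y \subset V$ give a basis of $V/\Phi(V)\widetilde V$. Put
$$\Gamma_0 = V_{x_0} \amalg \cdots \amalg V_{x_m} \amalg F(Y).$$
By \eqref{seq}, the elements \eqref{gens} generate $\Delta$ minimally. So Lemma \ref{pres} gives $V = \Gamma_0/N$ with $N^{ab} \simeq R^b$. Choose $r_1, \ldots, r_b \in N$ that map to a basis. They generate $N$ as a normal subgroup, and they identify $H_1(V,\oD)$ with $\F^b$.

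Let $E = \Hom(V/\widetilde V,\Z)$. It is a direct summand of $\Z^Y$ of corank at most $b$. For $\beta \in E$, define a $\Gamma_0$-map $\varphi_\beta : \Delta(X_0) \to \Z[[\Gamma_0]]$ by $(y-1)x_0 \mapsto \beta(y)$ and $x_i - x_0 \mapsto 0$. Then $D_\beta(g) = \varphi_\beta((g-1)x_0)$ is the derivation that vanishes on the $V_{x_i}$ and sends $y$ to $\beta(y)$. Its augmentation is $\beta$, so $D_\beta(r_l)$ lies in the augmentation ideal $I$. Let $\lambda_l(\beta) \in I/I^2 = \Gamma_0^{ab}$ be its class, and define
$$B : E \times E \to \Z^b, \qquad B(\beta,\alpha) = \big(\alpha(\lambda_l(\beta))\big)_{1 \leq l \leq b}.$$

The map $\varphi_\beta$ induces $f_\beta \in \Hom_V(\Delta,\F)$. Modulo $p$ we have $\chi_{f_\beta} = \beta$ and $(f_\beta)_*\omega = \sum_l \omega_l\lambda_l(\beta)$. Thus $B_\omega(f_\beta,f_\alpha) = \omega \cdot B(\beta,\alpha)$. Now $\Hom_V(\Delta,\F) = \F^Y \oplus \F^m$, where the second summand consists of the maps $f$ that extend to $V$-maps on $\F[[X]]$. For such $f$ we have $\chi_f = 0$, and $f_*\omega$ lies in the image of $\widetilde V$. So this summand lies in both radicals of $B_\omega$. Consequently, for $\omega \neq 0$,
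\begin{equation} \label{rank}
\text{the form } \omega \cdot B \text{ on } E/pE \text{ has rank at least } \rk(V,X) - 2b.
\end{equation}

\begin{lemma} \label{count}
Let $\rk(V,X) > 2b(d+1)$ and $1 \leq j \leq d$. Let $\ell^1, \ldots, \ell^j : E \to \Z^b$ be linear maps such that $(\ell^1, \ldots, \ell^{j-1})$ is surjective. Then there is $\alpha \in E$, with any prescribed values $\ell^1(\alpha), \ldots, \ell^{j-1}(\alpha)$, such that $(\ell^1, \ldots, \ell^{j-1}, \ell^j + B(\cdot,\alpha))$ is surjective.
\end{lemma}

\begin{proof}
We may assume $b>0$. The elements with the prescribed values fill a proportion $p^{-b(j-1)}$ of $E/pE$. Surjectivity fails only if some non-zero combination of the $bj$ coordinate functions vanishes modulo $p$. The vector $\omega$ of its last $b$ coefficients must then be non-zero. By \eqref{rank}, a given combination vanishes for a proportion less than $p^{-2bd}$ of all $\alpha$. There are fewer than $p^{bj}$ combinations, and $p^{bj-2bd} \leq p^{-b(j-1)}$.
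\end{proof}

\begin{cor} \label{tame}
Let $H \leq V$. Suppose that $\delta(X,\theta) \geq 3 + d(\theta(H))$ for some $\theta$ such that all $\theta(V_x)$ have rank at most $2$. Then $X$ is tame over $H$.
\end{cor}

\begin{proof}
We may assume $b > 0$. Fix $d$. By Lemma \ref{delta}~b) and Theorem \ref{tower}, we may pass to an open subgroup containing $H$ and assume that $\rk(V,X) > 2b(d+1)$. Applying Lemma \ref{count} $d$ times, we find $\alpha_1, \ldots, \alpha_d \in E$ such that $(B(\cdot,\alpha_i))_i$ is surjective.

Consider $\alpha = (\alpha_i) : V \to \Z^d$ and $\Lambda = \F[[T_1, \ldots, T_d]]$. The map $R^a \to \Lambda$ induced by $\varphi_\beta$ restricts on $R^b$ to $\sum_i B(\beta,\alpha_i)T_i$ modulo $\m^2$. By Nakayama's lemma, the image of $\Lambda^a$ in $\Lambda^b$ contains $\m\Lambda^b$. So $D(X,\alpha)$ is finite and $\delta(V,X) \geq d$.
\end{proof}

\begin{proposition} \label{lift}
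Let $\Gamma$ be a pro-$p$ group generated by $g_1, \ldots, g_d$ and let $\rk(V,X) > 2b(d+1)$. Let $\rho_i : V_{x_i} \to \Gamma$, $0 \leq i \leq m$, be homomorphisms. If the induced maps to $\Gamma^{ab}$ have a common extension to $V$, then so do the $\rho_i$.
\end{proposition}

\begin{proof}
Let $\gamma_n$ denote the lower central series of $\Gamma$. By hypothesis, there is $\rho : \Gamma_0 \to \Gamma$ extending the $\rho_i$ with all $\rho(r_l) \in \gamma_2$. Choose linear maps $\ell^i = (\ell^i_l)_l : E \to \Z^b$ such that $\rho(\lambda_l(\beta)) = \sum_i \ell^i_l(\beta) g_i$ in $\Gamma^{ab}$.

Given $\beta \in E$ and $w \in \gamma_n$, we \emph{modify} $\rho$ by putting $\rho'(y) = w^{\beta(y)}\rho(y)$ for $y \in Y$ and keeping the $\rho_i$. Modulo $\gamma_{n+2}$, the normal closure of $w$ is abelian and is annihilated by $I^2$. The map $g \mapsto \rho'(g)\rho(g)^{-1}$ is the derivation $g \mapsto D_\beta(g) \cdot w$ into this module. Hence
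\begin{equation} \label{modify}
\rho'(r_l) \equiv \prod_{i=1}^d [g_i,w]^{\ell^i_l(\beta)} \cdot \rho(r_l) \pmod{\gamma_{n+2}}.
\end{equation}
If $n \geq 2$, the same maps $\ell^i$ serve for $\rho'$. If $w = g_j$, we only have to replace $\ell^j$ by $\ell^j + B(\cdot,\beta)$.

We first modify with $w = g_j$ for $j = 1, \ldots, d$ in turn. Suppose that before step $j$ the map $(\ell^1, \ldots, \ell^{j-1})$ is surjective, and that modulo $\gamma_3$ each $\rho(r_l)$ is a product of powers of the $[g_i,g_k]$ with $i<k$ and $k \geq j$. This holds for $j=1$. By Lemma \ref{count}, we can choose $\beta$ so that \eqref{modify} cancels all the factors with $k = j$ and the new map $(\ell^1, \ldots, \ell^j)$ is surjective. The other factors introduced have $k > j$.

After $d$ steps, all $\rho(r_l)$ lie in $\gamma_3$ and $(\ell^1, \ldots, \ell^d)$ is surjective. Suppose now that all $\rho(r_l)$ lie in $\gamma_{n+1}$, where $n \geq 2$. Write $\rho(r_l)^{-1} \equiv \prod_i [g_i,w_{il}]$ modulo $\gamma_{n+2}$, with $w_{il} \in \gamma_n$. For each pair $(i,l)$, modify with $w_{il}$ and an element $\beta$ on which $\ell^i_l$ is $1$ and all the other coordinates vanish. This brings all $\rho(r_l)$ into $\gamma_{n+2}$. The resulting sequence of homomorphisms converges, and its limit factors through $V$.
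\end{proof}

\begin{proof}[Proof of Theorem B]
Write $Q = \Z^3$ multiplicatively, and let $r : V_x \to \Gamma$ be the given homomorphism. By \eqref{bounded}, $D(X,\theta)$ has finite dimension $c$ over $\F$. By Theorem \ref{tower}, Proposition \ref{lift} applies to $V_q$ for all large $q$. It remains to choose homomorphisms on the stabilizers of the other $V_q$-orbits so that the abelian condition holds.

Put $M = \Gamma^{ab}$ and $D_q = \Ext^1_{V_q}(\Delta,\Z)$. The $\Z$-module $D_q$ is generated by $c$ elements. We have a $Q$-equivariant exact sequence
$$\Hom(V_q,M) \to \bigoplus_{x' \in X/V_q} \Hom(V_{x'},M) \stackrel{o}{\longrightarrow} \Ext^1_{V_q}(\Delta,M) = D_q \otimes M.$$
The summands with $x' \in Vx$ are permuted freely by $Q/Q^q$. So we need homomorphisms $\rho_s : V_x \to \Gamma$, for $s \in Q/Q^q$, such that $\rho_1 = r$ and $\sum_s s \cdot o(\rho_s^{ab}) = 0$. On the remaining orbits we take the trivial map.

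Write $M = M_0 \oplus \bigoplus_{k=1}^e \Z m_k$, with $M_0$ finite of exponent $N$. Accordingly write $r^{ab} = \tau + \sum_k \varepsilon_k m_k$. Let $t$ be a basis element of $Q$ and put $z = t^{N^c}$. As $|D_q/ND_q| \leq N^c$, the element $z$ acts trivially on $D_q \otimes M_0$. Hence $\nu = 1 + z + \cdots + z^{N-1}$ annihilates $o(\tau)$.

Put $N_k = N(c+1)^k$. The Cayley--Hamilton theorem for $z^{-N_k}$ gives $a_{ki} \in \Z$ such that $1 + \sum_{i=1}^c a_{ki}z^{iN_k}$ annihilates $D_q$. Therefore
$$\nu \cdot o(r^{ab}) + \sum_{k=1}^e \sum_{i=1}^c \nu z^{iN_k} \cdot o(a_{ki}\varepsilon_k m_k) = 0.$$
For large $q$, the elements $z^j$ and $z^{j+iN_k}$ with $0 \leq j < N$ are all distinct in $Q/Q^q$. Lift $m_k$ to $u_k \in \Gamma$. Put $\rho_s = r$ for $s = z^j$, put $\rho_s(v) = u_k^{a_{ki}\varepsilon_k(v)}$ for $s = z^{j+iN_k}$, and let all other $\rho_s$ be trivial. These maps have the required property.
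\end{proof}

\section{Enlarging the stabilizers}

We give two ways of changing a tame space. The first adds an orbit with procyclic stabilizer, and needs two lemmas.

\begin{lemma} \label{free}
Let $a_1, \ldots, a_s$ be pairwise non-commuting non-trivial elements of a free pro-$p$ group $F$ of finite rank. Then for all sufficiently small open $F_1 \leq F$, the generators of the groups $F_1 \cap \langle a_i \rangle$ are part of a basis of $F_1$.
\end{lemma}

\begin{proof}
By the Kurosh theorem for open subgroups, the conclusion passes from $F_1$ to its open subgroups. Each $\langle a_i,a_j \rangle$ is a free factor of an open subgroup \cite{Lub}. So, passing to an open subgroup and to powers, we may assume that the $a_i$ are non-zero and pairwise independent in $F/\Phi(F)$.

Take $q \geq s$, $F_1 = F^q[F,F]$ and $\Lambda_q = \F[F/F_1]$. The Fox derivatives define a homomorphism $F_1 \to \Lambda_q^{d(F)}$. It sends $a_i^q$ to $(a_i-1)^{q-1}v_i$, where some coordinate of $v_i$ is a unit. The element $\prod_{j \neq i}(a_j-1)$ annihilates the images of all $a_j^q$ with $j \neq i$. It does not annihilate the image of $a_i^q$: in the truncated polynomial ring $\Lambda_q/(a_i-1)$, it is a product of $s-1 < q$ elements with non-zero linear terms. So the $a_i^q$ are independent in $F_1/\Phi(F_1)$.
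\end{proof}

\begin{lemma} \label{pingpong}
Let a finitely generated pro-$p$ group $W$ act on $X$ with $\Delta(X)$ free, and let $H \leq W$ fix a point. Let $\langle c_1 \rangle, \ldots, \langle c_k \rangle$ be infinite subgroups acting freely. Suppose that, for $h \in H$, the element $c_i^h$ commutes with $c_j$ only if $i = j$ and $h = 1$. Then some open $L \geq H$ contains powers of $c_1, \ldots, c_k$ that are linearly independent in $L/\Phi(L)\widetilde L$.
\end{lemma}

\begin{proof}
By \eqref{seq}, $(c_i-1)x$ is non-zero in $H_0(\langle c_i \rangle,\Delta)$. So it is non-zero in the free $\Z$-module $H_0(W_i,\Delta)$ for some open $W_i \ni c_i$. Hence there are an open normal subgroup $W_0$ and homomorphisms $\psi_i : W_0/\widetilde{W_0} \to \Z$ with $\psi_i$ non-trivial on $W_0 \cap \langle c_i \rangle$.

Consider the commutators $[c_i^h,c_j]$ with $h \in H$, where $i \neq j$ or $h \notin W_0$. They form a compact set not containing $1$. Choose an open normal $W' \leq W_0$ of $W$ that avoids this set. Put $\Gamma = W/\widetilde{W'}$ and denote images in $\Gamma$ by bars.

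By \eqref{seq}, the module $\Delta(X/\widetilde{W'}) = H_0(\widetilde{W'},\Delta)$ is free over $\Z[[\Gamma]]$. The open subgroup $\overline{W'}$ acts freely on $X/\widetilde{W'}$, so stabilizers in $\Gamma$ are finite. In particular $\overline H$ is finite. By Corollary \ref{freeprod}, $\overline{W'}$ is free, and every finitely generated subgroup of $\Gamma$ is a free pro-$p$ product of finite groups and a free group. Thus an infinite finitely generated subgroup with non-trivial centre is isomorphic to $\Z$. In particular, elements of infinite order commute as soon as non-trivial powers of them do. The $\bar c_i$ have infinite order, as the $\psi_i$ show.

We claim that the elements $\bar c_i^{\,\bar h}$, for $1 \leq i \leq k$ and $\bar h \in \overline H$, are pairwise non-commuting. By the choice of $W'$, we need only consider the case that $\bar c_i^{\,\bar h}$ commutes with $\bar c_i$ and $h \in W_0$. These two elements then lie in a group isomorphic to $\Z$. For large $q$, their $q$-th powers have the same non-zero image under $\psi_i$. So the two elements are equal. Then $\langle \bar h, \bar c_i \rangle \simeq \Z$ and $\bar h = 1$, which proves the claim.

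By Lemma \ref{free}, there are an open normal free subgroup $F_1$ of $\Gamma$ and powers $a_i$ of $\bar c_i$ such that the $a_i^{\bar h}$ are distinct members of a basis of $F_1$. Let $L$ be the preimage of $F_1\overline H$. The transfer $F_1\overline H \to F_1^{ab}$ sends $a_i$ to $\prod_{\bar h} a_i^{\bar h}$, and these products are independent modulo $p$. The transfer kills all finite subgroups, hence the image of $\widetilde L$.
\end{proof}

\begin{proposition} \label{add}
Let $V \in \mathcal L$ and let $X$ be tame over a finitely generated subgroup $H$ that fixes a point. Let $C \simeq \Z$ be its own centralizer in $V$ and act freely on $X$. Then $X \sqcup V/C$ is tame over $H$.
\end{proposition}

\begin{proof}
Put $Z = V/C$. The space $X \sqcup Z$ is short, since $\Delta(X \sqcup Z)/\Delta(X) = \Z[[Z]]$ is short. Distinct points of $Z$ have non-commuting stabilizers, and $H$ acts freely on $Z$. Throughout this proof $\Delta = \Delta(X)$, and the maps $\theta_{V'}$ are formed with respect to $X$.

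\medskip
{\bf Claim.} {\it Let $S \subset Z$ consist of at most three points, in distinct $H$-orbits. Then there is an open $V_S \geq H$ such that $\delta(X \sqcup V_SS, \theta_{V_S}) \geq 3$, and such that the images under $\theta_{V_S}$ of the groups $(V_S)_s$, $s \in S$, generate a group of rank $|S|$.}

\medskip
{\it Proof of claim.} Take an open $V' \geq H$ with $\delta(V',X) \geq 7$. Let $W$ be generated by $H$ and the groups $V'_s$. By Lemma \ref{delta}~b), c), $\Delta$ is free over $\Z[[W]]$. Lemma \ref{pingpong} and \eqref{seq} give a subgroup $L \geq H$ of $W$ and elements $c_s \in L_s$ such that the $d_s = (c_s-1)x$ are independent in $H_0(L,\oD)$. They remain independent in $H_0(V'',\oD)$ for some open $V''$ with $L \leq V'' \leq V'$.

We now find an open $V_S \leq V''$, containing $H$ and the $c_s$, such that the $d_s$ are independent in $H_0(V_S,\Delta) \otimes \mathbb Q_p$. If $\Delta$ is free over $R = \Z[[V'']]$, take $V_S = V''$. Otherwise apply Lemma \ref{delta}~d), b) to $\Delta' = \Delta/\sum Rd_s$. We get an epimorphism $\theta' : V'' \to \Z$, trivial on $H$ and the $c_s$, with $D(\Delta',\theta')$ finite. So the presentation matrix $R^b \to R^{a-|S|}$ of $\Delta'$ has a $b \times b$ minor with non-zero image in $\Z[[T]]$.

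This power series does not vanish at $T = \zeta - 1$ for some root of unity $\zeta$, of order $q$ say. Thus the $d_s$ are independent in $\mathbb Q_p(\zeta) \otimes_R \Delta$, and $V_S = \theta'^{-1}(q\Z)$ is as required. By \eqref{seq}, the $\theta_{V_S}(c_s)$ generate a group of rank $|S|$.

The $d_s$ are also independent in $H_0(V_S,\oD)$. Hence $c_s$ generates $(V_S)_s$, and the points of $S$ lie in distinct $V_S$-orbits. Sending $e_s$ to $s-x$ presents $\Delta(X \sqcup V_SS)$ as the quotient of $\Delta \oplus \bigoplus_s \Z[[V_S]]e_s$ by the elements $d_s + (c_s-1)e_s$. Lemma \ref{delta}~d) completes the proof of the claim.

\medskip
The open sets $V_SS \times V_SS$ with $|S| \leq 2$ cover $Z^2$. Take a finite subcover and let $V_1$ be the intersection of the corresponding groups $V_S$. Then any two $V_1$-orbits lie in one of the chosen sets $V_SS$.

The triples $S = (s_1,s_2,s_3)$ of points in three distinct $V_1$-orbits form a compact set. Cover it by finitely many sets $V_Ss_1 \times V_Ss_2 \times V_Ss_3$. Let $V_2$ be the intersection of $V_1$ with these groups $V_S$, and let $\theta = \theta_{V_2} : V_2 \to Q$. For any such triple, the groups $\theta((V_2)_{s_i})$ generate a group of rank $3$.

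Let $\p$ be a prime of $\Lambda = \F[[Q]]$ of height at most $2$. Then $Q_\p$ has rank at most $2$. So the points $s \in Z$ with $\theta((V_2)_s) \leq Q_\p$ lie in at most two $V_1$-orbits, hence in one of the chosen sets $O = V_SS$. Consider the exact sequence of $V_2$-modules
$$0 \to \Delta(X \sqcup O) \to \Delta(X \sqcup Z) \to \Z[[Z \setminus O]] \to 0.$$
We have $D(X \sqcup O,\theta)_\p = 0$, by the claim and Lemma \ref{delta}~a). An orbit in $Z \setminus O$ with stabilizer $\langle c \rangle$ contributes $\Lambda/(\theta(c)-1)$ to $\Ext^1(-,\Lambda)$, and this also vanishes at $\p$. Therefore $\delta(X \sqcup Z,\theta) \geq 3$. As $\theta$ kills $H$ and has procyclic image on every stabilizer, Corollary \ref{tame} applies.
\end{proof}

The second operation merges several stabilizers into one. We must keep certain elements out of the result. Let $H$ be a finitely generated subgroup of $G \in \mathcal L$. Call $\Sigma \subset G \setminus \{1\}$ \emph{admissible} for $H$ if it is compact, lies in finitely many conjugacy classes, and the centralizer of each of its elements is procyclic and meets $H$ trivially.

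An \emph{adapted pair} for $H$ and $\Sigma$ consists of an open $V \geq H$ and a $V$-space $X$, tame over $H$, with the following property: a stabilizer $V_x$ is abelian whenever $H$ is abelian or $V_x$ contains a non-trivial power of an element of $\Sigma$.

\begin{proposition} \label{merge}
Let $\Sigma$ be admissible and let $(U,X)$ be an adapted pair. Let $x_1, \ldots, x_m \in X$ lie in distinct orbits, and let $H_i \neq 1$ be a retract of $U_{x_i}$. Suppose that $H = \langle H_1, \ldots, H_m, h_1, \ldots, h_s \rangle$, where the $h_j$ are linearly independent in $U/\Phi(U)\widetilde U$. Then there is an adapted pair in which $H$ is a retract of a point stabilizer.
\end{proposition}

\begin{proof}
Add a free orbit $Ux_0$ to $X$. This only adds a free summand to $\Delta(X)$. Let $V$ be open, with $H \leq V \leq U$ and $\delta(V,X) \geq m+2s+3$. Put
$$P_V = \langle V_{x_1}, \ldots, V_{x_m}, h_1, \ldots, h_s \rangle, \qquad X_V = V/P_V \sqcup \Big(X \setminus \bigcup_{i=0}^m Vx_i\Big).$$
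Then $\Delta(X_V)$ is the quotient of $\Delta(X)$ by the $V$-submodule generated by the elements \eqref{gens}. By Lemma \ref{pres} and Lemma \ref{delta}~d),
$$P_V = V_{x_1} \amalg \cdots \amalg V_{x_m} \amalg F(h_1, \ldots, h_s),$$
the space $X_V$ is short, and $\delta(X_V,\theta_V) \geq s+3$, where $\theta_V$ is formed with respect to $X$. The given retractions combine to a retraction $P_V \to H$. By Lemma \ref{delta}~b), applied to the $h_j$, and by Corollary \ref{tame}, $X_V$ is tame over $H$.

If $H$ is abelian, then $m+s \leq 1$ and $P_V$ is abelian. It remains to show that, for small $V$, the group $P_V$ contains no non-trivial power of an element of $\Sigma$.

Fix one group $V_0$ as above and put $P = P_{V_0}$. Choose $q$ with $G^q \leq V_0$, and let $\Sigma' = \{ \sigma^q \mid \sigma \in \Sigma \} \cap P$. Apply Lemma \ref{malnormal} to $X_{V_0}$. It shows that $\Sigma'$ lies in finitely many conjugacy classes of $P$, and that $\sigma^q \in \Sigma'$ whenever $P$ contains a non-trivial power of $\sigma \in \Sigma$.

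The standard tree of $P$ has vertex set $\bigcup_i Px_i$. Let $E_0$ be the set of $m+s$ edges used in the proof of Lemma \ref{pres}. For $V \leq V_0$, the group $P_V$ preserves the subtree with edges $P_VE_0$ and vertices $\bigcup_i P_Vx_i$. By Lemma \ref{axis} with $\Omega = HE_0$, for small $V$ no hyperbolic element of $\Sigma'$ has a non-trivial power in $P_V$.

If an elliptic $\tau \in \Sigma'$ has such a power, then that power, and hence $\tau$, fixes a point of some $Vx_i$ with $i \geq 1$. The points of $X$ fixed by elements of $\Sigma'$ form a compact set. It contains no point $hx_i$ with $h \in H$: the group $U_{hx_i}$ would be abelian and would contain $hH_ih^{-1} \neq 1$, contrary to admissibility. So this set misses $Vx_i$ for small $V$.
\end{proof}

\section{Proof of Theorem A}

A virtual retraction of a group restricts to one of any subgroup containing $H$. So Theorem A follows from part (ii) of the next result.

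\begin{theorem} \label{main}
Let $G \in \mathcal G_n$, let $H \leq G$ be finitely generated and let $\Sigma$ be admissible for $H$. Then
\begin{itemize}
\item[(i)] there is an adapted pair $(V,X)$ in which $H$ is a retract of a stabilizer $V_x$;
\item[(ii)] $H$ is a virtual retract of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) implies (ii). Indeed, we may shrink $V$ so that $\delta(V,X) \geq 3$. If $\Delta(X)$ is free, the presentation in Section \ref{secB} shows that $V_x$ is a free factor of $V$. Otherwise, by Lemma \ref{delta}~b) and \eqref{bounded}, Theorem B extends the retraction $V_x \to H$ to an open subgroup.

We prove (i) by induction on $n$, by verifying the hypotheses of Proposition \ref{merge}. If $n=0$, take $X = G$, so that $\Delta(X)$ is free. Take $m = 0$, and choose $U$ so that $H/\Phi(H)$ embeds in $U/\Phi(U)$.

Now let $G = G' \amalg_C A$, with $C = \langle c \rangle$, and let $T$ be its standard pro-$p$ tree. Call the vertices in $G/G'$ \emph{main} and those in $G/A$ \emph{abelian}. For an edge $e = gC$ put $c_e = gcg^{-1}$.

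Let $y$ be a main vertex. Since $G_y$ is a retract of $G$, its elements are conjugate in $G$ only if they are conjugate in $G_y$. The edges at $y$ correspond, via $e \mapsto c_e$, to the elements of one conjugacy class of $G_y$. The centralizer of $c_e$ in $G_y$ is $G_e$, and the elements $c_e$ for distinct edges at $y$ do not commute. Finally, an element fixing an edge has non-procyclic centralizer in $G$. So a non-trivial power of $\sigma \in \Sigma$ fixes no edge and at most one vertex, and that vertex is fixed by $\sigma$.

\medskip
1. {\it A cofinite subgraph.} By Theorem \ref{SZ}, there are finitely many $H$-orbits of vertices, with non-trivial finitely generated stabilizers, such that every non-trivial vertex stabilizer of $H$ fixes a vertex in these orbits. A non-abelian $H_y$ fixes only $y$, so such a vertex $y$ is among them. Hence all $H_y$ are finitely generated.

Let $\Omega$ consist of these vertices, of all edges $e$ with $H_e \neq 1$ at the main ones among them, and of the abelian endpoints of these edges. By induction and Lemma \ref{classes}, $\Omega/H$ is finite. Choose an open $U_0 \geq H$ so small that:
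\begin{itemize}
\item[(1)] the map $\Omega/H \to T/U_0$ is injective;
\item[(2)] $(U_0)_e = H_e$ for the edges of $\Omega$, and $H_v$ is a retract of $(U_0)_v$ for its vertices;
\item[(3)] $H/\Phi(H)\widetilde H \to U_0/\Phi(U_0)\widetilde{U_0}$ is injective, the tildes referring to $T$;
\item[(4)] no non-trivial power of a hyperbolic element of $\Sigma$ preserves a subtree of $U_0\Omega$;
\item[(5)] for main $y \in \Omega$, no element of $\Sigma^{U_0} \cap G_y$ has a non-trivial power in $H$.
\end{itemize}
Each condition holds for all sufficiently small $U_0$. For (1) this is compactness. For (2) we use induction at main vertices; subgroups of $A$ are clearly virtual retracts of $A$. Condition (3) follows from \eqref{seq}, since $H_0(H,-) = \varprojlim H_0(U_0,-)$; compare the proof of \cite[Thm.~4.1]{KZ2}. Condition (4) is Lemma \ref{axis}. For (5), consider the elements of $G_y$ that are conjugate into $\Sigma$ and have a non-trivial power in $H$. By induction and Lemma \ref{classes} they form a compact set. It misses $\Sigma^H$, hence also $\Sigma^{U_0}$ for small $U_0$.

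Let $\Omega_1, \ldots, \Omega_m$ represent the $H$-orbits of connected components of $\Omega$, and let $T_i$ be the component of $U_0\Omega$ containing $\Omega_i$. Let $H_i \neq 1$ be the stabilizer of $\Omega_i$ in $H$, and $L_i$ the stabilizer of $T_i$ in $U_0$. By (1), the finite graphs $\Omega_i/H_i$ and $T_i/L_i$ coincide. A transversal in $\Omega_i$, with connecting elements in $H_i$, serves for both actions. So $H_i$ and $L_i$ are the fundamental groups of two graphs of groups that differ only in their vertex groups. Thus $L_i \leq H_i\widetilde{U_0}$, and the retractions in (2) combine to a retraction $L_i \to H_i$.

\medskip
2. {\it Spaces at the vertices.} For a main vertex $y \in \Omega$ put
$$\Sigma_y = (\Sigma^{U_0} \cap G_y) \cup \{ c_e \mid e \text{ is an edge at } y,\ e \notin U_0\Omega \}.$$
For the other main vertices put $\Sigma_y = \emptyset$. These sets are admissible for $H_y \leq G_y$. By induction we obtain adapted pairs $(V_y,X_y)$ in which $H_y$ fixes a point.

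By Lemma \ref{malnormal}, for an edge $e$ at $y$ the group $V_y \cap G_e$ either fixes a point of $X_y$ or acts freely. Applying Proposition \ref{add} finitely many times, we may assume that it always fixes a point. The new stabilizers are procyclic, so the pair remains adapted. Shrink $V_y$ so that $\delta(V_y,X_y) \geq k$, where $k = d(H)+3$.

Choose an open $U^y$ with $H \leq U^y \leq U_0$ and $U^y \cap G_y \leq V_y$. Finitely many of the open sets $U^yy$ cover the main vertices. Include among these $y$ a representative of each $H$-orbit of main vertices of $\Omega$. Let $U$ be the intersection of the corresponding groups $U^y$.

Every $U$-orbit of main vertices contains a vertex $uy$ with $y$ in our finite list and $u \in U^y$. For the orbits meeting $\Omega$ we take $u = 1$ and $y \in \Omega$. The group $U_{uy} \leq uV_yu^{-1}$ acts on the translate $uX_y$. Inducing to $U$, we obtain a $U$-space $\Xi$ with finitely many orbits and an equivariant map onto the main vertices. Its fibres $\Xi_y$ have the following properties.
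\begin{itemize}
\item[(a)] $\Xi_y$ is a short $U_y$-space with $\delta(U_y,\Xi_y) \geq k$. For each edge $e$ at $y$, the group $U_e$ fixes exactly one point of $\Xi_y$. If $y \in \Omega$, so does $H_y$.
\item[(b)] Suppose that $\xi \in \Xi_y$ has non-abelian stabilizer. Then $H$ is non-abelian, $U_\xi$ contains no non-trivial power of an element of $\Sigma$, and $U_\xi$ contains no $U_e$ with $e$ an edge at $y$ outside $U_0\Omega$.
\end{itemize}
Property (b) holds because a non-abelian stabilizer can only come from a pair $(V_y,X_y)$ with $H_y$ non-abelian, hence with $y \in \Omega$, and because $\Sigma^{U_0}$ and $U_0\Omega$ are $U_0$-invariant.

\medskip
3. {\it The Mayer--Vietoris step.} Form a profinite $U$-graph $T'$ with the same edges as $T$, whose vertices are the abelian vertices and the points of $\Xi$. An edge $e$ with main endpoint $y$ keeps its abelian endpoint, and its other end is attached to the point of $\Xi_y$ fixed by $U_e$. Let $X$ be the space of connected components of $T'$.

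The map $T' \to T$ is the identity on $1$-chains and is onto on $0$-chains. The boundary map of $T$ is injective with cokernel $\Z$, and that of $T'$ has cokernel $\Z[[X]]$. By the snake lemma,
\begin{equation} \label{MV}
\Delta(X) \simeq \bigoplus_y \operatorname{Ind}_{U_y}^U \Delta(\Xi_y),
\end{equation}
where $y$ runs over representatives of the $U$-orbits of main vertices. In particular $X$ is short.

By (a) and Lemma \ref{delta}~b), there are $U_y$-maps $f_y : \Delta(\Xi_y) \to \Z^k$ such that $D(\Xi_y,\chi_{f_y})$ is finite. By \eqref{MV} they define a $U$-map $f : \Delta(X) \to \Z^k$, and $\chi_f$ restricts to $\chi_{f_y}$ on $U_y$. Then $D(X,\chi_f) = \bigoplus_y D(\Xi_y,\chi_{f_y})$ is finite. So $\delta(U,X) \geq d(H)+3$, and $X$ is tame over $H$ by Corollary \ref{tame}.

\medskip
4. {\it The pair $(U,X)$ is adapted.} A point of $\Xi$ with abelian stabilizer lies on at most one edge. If $H$ is abelian, then by (b) each component of $T'$ is a point of $\Xi$ or the star of an abelian vertex. So its stabilizer is abelian.

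In general, by (b), every edge outside $U_0\Omega$ ends in a point of $\Xi$ of valency one. Delete these edges and points, and call the resulting graph $T''$. This does not change the space of components. A component $Z$ of $T''$ maps injectively to $T$, since a chain joining two distinct vertices with the same image would be a non-zero cycle in $T$. Thus $Z$ is either a single vertex or can be identified with a subtree of $U_0\Omega$ in which every vertex lies on an edge.

Suppose that a non-trivial power $\tau$ of an element of $\Sigma$ preserves $Z$. If $Z$ is a single vertex, then $U_Z$ is abelian by (b). Otherwise $\tau$ is elliptic by (4), so it fixes a vertex of $Z$. By (b) this vertex has abelian stabilizer. Hence $\tau$ commutes with some $U_e$, and so with a conjugate of $A$. This contradicts admissibility.

\medskip
5. {\it Generators of $H$.} Send each main vertex $y \in \Omega$ to the point $\xi_y \in \Xi_y$ fixed by $H_y$. An edge $e$ of $\Omega$ at $y$ has $1 \neq H_e \leq H_y$, so it is attached to $\xi_y$. The point $\xi_y$ was not deleted: if $U_{\xi_y}$ is abelian and $\xi_y$ lies on an edge $e$, then $H_y \leq G_e$, and so $e \in \Omega$. We have therefore lifted $\Omega$ to $T''$, equivariantly for $H$.

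Let $x_i \in X$ be the component containing the lift of $\Omega_i$. Its image in $T$ lies in $T_i$. Hence $H_i \leq U_{x_i} \leq L_i$, and $H_i$ is a retract of $U_{x_i}$. By (1), the $x_i$ lie in distinct $U$-orbits.

Let $N = \Phi(U_0)\widetilde{U_0}\langle H_1, \ldots, H_m \rangle$, the tilde referring to $T$. This normal subgroup of $U_0$ contains all vertex stabilizers and all $L_i$. By step 4 it contains the stabilizer of every point of $X$. Every non-trivial vertex stabilizer of $H$ is conjugate in $H$ into some $H_i$. So (3) gives
$$H \cap N = \Phi(H)\langle H_1, \ldots, H_m \rangle.$$
Let $h_1, \ldots, h_s \in H$ give a basis of $H/(H \cap N)$. Together with the $H_i$ they generate $H$. They are independent modulo $N$, hence modulo $\Phi(U)$ and the stabilizers of $X$. Proposition \ref{merge} now gives (i).
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $r : U \to H$ be a retraction with $U$ open. If $u \in U \setminus H$, then every element of $H \cap H^u$ commutes with $r(u)^{-1}u \neq 1$. This proves (ii).

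For (i) we have $\ker r \neq 1$, and this suffices if $G$ is abelian. Otherwise, let $U' \leq U$ be open and normal in $G$. Any two non-trivial normal subgroups of $U'$ meet non-trivially. Indeed, if not, they commute and are therefore abelian. Since soluble subgroups are abelian, they are then central in $U'$, which forces $U'$ and $G$ to be abelian. Hence the finitely many conjugates of $U' \cap \ker r$ have non-trivial intersection. This intersection is normal in $G$ and meets $H$ trivially.
\end{proof}

\end{document}
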